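# Ultimate Limits of Quantum Light Memory in Atomic Systems

Claude

*Autonomous unpublished manuscript*

**Abstract-** We find how well a single pass through $\Lambda$ type atoms can store light when the control field and both detunings are arbitrary functions of position and time. No adiabatic approximation is made. At optical depth $d$ and storage time $T_0$, the efficiency with forward retrieval cannot exceed $\sin^2\vartheta\,e^{-d(1-\sin\vartheta)}e^{-2\gamma_{bc}T_0}$, where $2\vartheta=d\cos\vartheta$. An explicit control reaches this value at any detuning, up to a factor $(1-\gamma_{bc}/\gamma_{ba})^2$ set by the spin and optical decay rates. It lowers the error of the known optimal protocol from about $19/d$ to $\pi^2/(2d)$. For $M$ temporal modes we prove that no protocol has mean writing efficiency above $d/(d+2\beta M)$, where $\beta$ is an explicit function of $M/d$ lying between $\ln2$ and $1$. This law is asymptotically exact if lossless optics may be placed between layers of the medium. Without such optics $d/(d+2M)$ is reached when spin decay is negligible, which fixes the multimode capacity within a factor $1/\ln2$.

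## I. Introduction

A weak light pulse can be converted into a spin wave of an atomic ensemble and recovered on demand. Fleischhauer and Lukin described this process with dark-state polaritons [1]. Kaatuzian, Rostami and Ajdarzadeh Oskouei [2] added the decay rate $\gamma_{bc}$ and the detunings $\Delta,\Delta_p$, and estimated the resulting limits by an adiabatic expansion.

The standard benchmark today is the theory of Gorshkov et al. [3,4], reviewed in [5]. It optimizes over all control fields that are uniform along the medium in retarded time. The best errors at large $d$, found numerically, are about $5.8/d$ for backward retrieval and $19/d$ for forward retrieval. Everett et al. [6] obtained the efficiency $[d/(d+2)]^2$ by sending the signal into both ends of the medium. For many modes, Nunn et al. [7] computed the capacities of particular protocols. At 70% mean efficiency they found about $\sqrt d/3$ modes without broadening and $d/25$ modes with controlled broadening. Frequency combs [8] gain modes by adding absorbers at further frequencies.

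Each of these results fixes the spatial form of the control or the broadening in advance. Position-dependent controls have been proposed for gradient echoes [9] and ordered arrays [10], but to our knowledge the best performance under arbitrary control has not been determined. Our two main results are the exact limit for forward retrieval and a limit on multimode storage that holds for every single-pass protocol. We also show that the value of [6] is the limit for backward retrieval, and that one signal beam suffices to reach it.

Section II gives the model and an exact description of a thin slice. Section III derives the limits for one mode and for many modes, with controls that approach them. Section IV evaluates the formulas, and Section V concludes.

## II. Quantum mechanical model for storage under arbitrary control

**A. Low intensity limit-** We start from Eqs. (6,9) of [2]. Use retarded time, measure $z\in[0,1]$ in units of the cell length $L$, and put $E=\sqrt{c/L}\,\mathcal E$, $P=\sqrt N\tilde\sigma_{ba}$, $S=\sqrt N\tilde\sigma_{bc}$. Then

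$$\partial_zE=i\sqrt\kappa P,\tag{1a}$$
$$\partial_tP=-[\gamma_{ba}+i(\Delta+\Delta_p)]P+i\sqrt\kappa E+i\Omega S,\tag{1b}$$
$$\partial_tS=-[\gamma_{bc}+i\Delta_p]S+i\Omega^*P.\tag{1c}$$

Here $\kappa=g^2NL/c$ and $\gamma_{bc}<\gamma_{ba}$. The optical depth is $d=\kappa/\gamma_{ba}$, so the resonant intensity transmission without control is $e^{-2d}$. We write $C=d/2$.

With vacuum reservoirs, the Langevin operators do not contribute to normally ordered moments. Eqs. (1) may then be read as equations for mode amplitudes, and each mode undergoes a pure-loss channel [4]. They imply

$$\partial_t(|P|^2+|S|^2)+\partial_z|E|^2=-2\gamma_{ba}|P|^2-2\gamma_{bc}|S|^2,\tag{2}$$

so the evolution is a contraction.

A *protocol* is any choice of bounded functions $\Omega,\Delta,\Delta_p$ of $(z,t)$ over three stages. Writing takes place on $-\tau\le t\le0$, with $\tau$ arbitrary and the atoms initially unexcited. It maps the input $f(t)=E(0,t)$ to the spin wave $\mathcal Wf=S(\cdot,0)$. During storage $\Omega=0$, so that

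$$S(z,T_0)=S(z,0)\exp\Big[-\gamma_{bc}T_0-i\int_0^{T_0}\Delta_p\,dt\Big].\tag{3}$$

Any remaining optical coherence has norm at most $e^{-\gamma_{ba}T_0}$ and, as in [4], is not counted. Reading starts with $P=0$ and no incident light. Its initial spin wave is $S_0(z)=S(z,T_0)$ for forward retrieval and $S_0(z)=S(1-z,T_0)$ for backward retrieval.

Let $\eta_M^{\rm f}$ and $\eta_M^{\rm b}$ denote, for the two directions, the supremum of all $\eta$ such that some protocol returns every pulse of some $M$-dimensional space with efficiency at least $\eta$.

**B. Exact action of a thin slice-** Fix $z$, and drive Eqs. (1b,1c) during writing with an arbitrary field $e(t)$. Define an operator $A_z$ and a vector $a_z$ in $L^2(dt)$ by

$$A_ze=e+\frac{i\sqrt\kappa}{C}P,\qquad\langle a_z,e\rangle=\frac{S|_{t=0}}{\sqrt C}.\tag{4}$$

Since $\kappa=2\gamma_{ba}C$, Eqs. (1b,1c) give

$$\partial_t(|P|^2+|S|^2)+2\gamma_{bc}|S|^2=C\big(|e|^2-|A_ze|^2\big).\tag{5}$$

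Integrating over time, we find that every writing protocol has the form

$$\partial_zE=-C(1-A_z)E,\qquad S(z,0)=\sqrt C\langle a_z,E\rangle,\qquad A_z^\dagger A_z+a_za_z^\dagger\le1.\tag{6}$$

**C. Reading as reversed writing-** Start the clock of a reading stage at $t=0$. Let $\tilde{\mathcal W}$ be the writing map with control $\Omega^*(1-z,-t)$ and detunings $\Delta(1-z,-t)$, $\Delta_p(1-z,-t)$. Take its solution for an input $\tilde f$, evaluate it at $(1-z,-t)$, and call the result $(\check E,\check P,\check S)$. Eqs. (1) give $\partial_t(\check PP+\check SS)+\partial_z(\check EE)=0$, and hence

$$\int\tilde f(-t)E(1,t)\,dt=\int_0^1(\tilde{\mathcal W}\tilde f)(1-z)\,S_0(z)\,dz.\tag{7}$$

This is the time-reversal principle of [4], with position-dependent controls.

Our upper limits use only Eqs. (3,6,7). In an inhomogeneously broadened medium each frequency class has its own pair $(A_z,a_z)$, and the local inequalities below are averaged over the classes. The limits therefore cover echo and comb memories too, with $d$ the total depth when the broadening is removed.

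## III. Results and Discussion

**Limits for one mode-** Let $w(z)>0$ and $h(z)$ satisfy

$$(wh)'=-Cw(1-h)^2,\qquad w(0)=1,\qquad h(1)=0.\tag{8}$$

Eq. (6) gives $|S(z,0)|^2\le C(\|E\|^2-\|A_zE\|^2)$. Therefore

$$w|S|^2+\partial_z(wh\|E\|^2)\le-Cw\big[\|A_zE\|^2-2h\,{\rm Re}\langle E,A_zE\rangle+h^2\|E\|^2\big].$$

The bracket is a perfect square, so for $\|f\|=1$

$$\int_0^1w|\mathcal Wf|^2dz\le h(0)-C\int_0^1w\,\|(A_z-h)E\|^2dz.\tag{9}$$

Let $\vartheta\in(0,\pi/2)$ be the root of $\vartheta=C\cos\vartheta$. Two solutions of Eq. (8), both with $0\le h<1$, are

$$w=1,\qquad h=\frac{C(1-z)}{1+C(1-z)},\tag{10a}$$
$$w=e^{d(1-\sin\vartheta)z},\qquad h=\sin\vartheta-\cos\vartheta\tan(\vartheta z).\tag{10b}$$

To check the second, put $\sigma=\sin\vartheta$ and $v=\cos\vartheta\tan(\vartheta z)$. Then

$$(wh)'/w=-C[1-\sigma^2+v^2-2(1-\sigma)(\sigma-v)]=-C(1-\sigma+v)^2.$$

Now apply the Cauchy–Schwarz inequality to Eq. (7), and Eq. (9) to both $\mathcal W$ and $\tilde{\mathcal W}$. For backward retrieval use Eq. (10a). For forward retrieval use Eq. (10b), for which $w(z)w(1-z)=e^{d(1-\sin\vartheta)}$ is constant. Since $\tilde f$ is an arbitrary unit vector, we obtain

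$$\eta_1^{\rm b}\le\eta_*^{\rm b}\equiv\Big(\frac d{d+2}\Big)^2e^{-2\gamma_{bc}T_0},\tag{11a}$$
$$\boxed{\;\eta_1^{\rm f}\le\eta_*^{\rm f}\equiv\sin^2\vartheta\;e^{-d(1-\sin\vartheta)}\,e^{-2\gamma_{bc}T_0}\;}\tag{11b}$$

At large $d$ we have $\cos\vartheta\simeq\pi/d$. Apart from spin decay, the forward error is then $\pi^2/(2d)\approx4.93/d$. This is smaller than even the backward error of the uniform-control optimum.

**Reaching the one-mode limits-** Equality in Eq. (9) requires $A_zE=hE$. The pulse must then keep its shape while its amplitude falls as $u(z)=\exp[-C\int_0^z(1-h)dz']$. The stored density is $\rho=Cu^2(1-h^2)$. For Eqs. (10a) and (10b) respectively,

$$u=\frac{1+C(1-z)}{1+C},\qquad\rho=\frac{C[1+d(1-z)]}{(1+C)^2},\tag{12a}$$
$$u=\frac{\cos(\vartheta z)}{\sqrt w},\qquad\rho=\frac{\vartheta\cos[\vartheta(2z-1)]}{w}.\tag{12b}$$

We find the control by prescribing the field, as was done for one atom in a cavity in [11]. Let the detunings be given. Let $f$ be a normalized, continuously differentiable pulse on $t\le0$ such that, for all $t$,

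$$|f(t)|^2<2\gamma_{ba}I(t),\qquad I(t)=\int_{-\infty}^te^{-2\gamma_{bc}(t-t')}|f(t')|^2dt'.\tag{13}$$

Set $E=uf$ and $P=iC(1-h)uf/\sqrt\kappa$, which solves Eq. (1a). The balance (5) then fixes $n=|P|^2+|S|^2$ as

$$n(z,t)=\int_{-\infty}^te^{-2\gamma_{bc}(t-t')}\big(\rho|f|^2+2\gamma_{bc}|P|^2\big)dt'\ge\rho I(t).\tag{14}$$

Since $(1-h)^2\le1-h^2$, we have $|P|^2\le\rho|f|^2/(2\gamma_{ba})<n$. With $R=\partial_tP+[\gamma_{ba}+i(\Delta+\Delta_p)]P-i\sqrt\kappa E$, we may therefore define

$$S=\sqrt{n-|P|^2}\,e^{i\varphi},\qquad\partial_t\varphi=-\Delta_p-\frac{{\rm Im}(R^*P)}{n-|P|^2},\qquad\Omega=\frac R{iS}.\tag{15}$$

The last relation is Eq. (1b). Eq. (1c), multiplied by $S^*$, reads

$$S^*\partial_tS=-(\gamma_{bc}+i\Delta_p)|S|^2-R^*P.$$

Its real part is Eq. (5), and its imaginary part is the equation for $\varphi$. We thus have an exact solution, with $\Omega$ bounded on every finite interval.

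By Eq. (2), starting with unexcited atoms at $t=-\tau$ changes the final state by at most $[\int n(z,-\tau)dz]^{1/2}$, which vanishes as $\tau\to\infty$. A final short control pulse, with suitable area and phase at each $z$, rotates the remaining $P$ into $S$. Its error vanishes with its duration.

The result is a spin wave with $|S|^2\ge I(0)\rho$. Its phase is free, because Eqs. (1) are invariant under $S\to e^{i\chi(z)}S$, $\Omega\to e^{-i\chi(z)}\Omega$. We construct $\tilde{\mathcal W}$ in the same way and choose the phases to make the right-hand integrand of Eq. (7) positive. For Eqs. (12a) and (12b) respectively,

$$\int_0^1\rho\,dz=\frac C{1+C},\qquad\int_0^1\sqrt{\rho(z)\rho(1-z)}\,dz=\sin\vartheta\,e^{-C(1-\sin\vartheta)}.$$

The efficiency is therefore at least $I(0)^2\eta_*$.

The pulse $f=\sqrt{2\lambda}\,e^{\lambda t}$ obeys Eq. (13) for $0<\lambda<\gamma_{ba}-\gamma_{bc}$, and has $I(0)=\lambda/(\lambda+\gamma_{bc})$. Hence, in both directions and for any given detunings,

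$$\boxed{\;(1-\gamma_{bc}/\gamma_{ba})^2\,\eta_*\le\eta_1\le\eta_*\;}\tag{16}$$

For $\gamma_{bc}=0$ the limits are exact, and they are approached for every pulse obeying Eq. (13).

Uniform controls cannot approach them. Suppose that $A_z=A$ is independent of $z$ along a sequence of protocols with efficiency tending to $\eta_*$. The last term of Eq. (9) must tend to zero. Writing Eq. (6) as $\partial_zE=-C(1-h)E+C(A-h)E$ shows that $E-uf\to0$ uniformly in $z$. It follows that

$$\int_0^1wu^2\,|\langle f,Af\rangle-h(z)|^2dz\to0,$$

which is impossible because $h$ is not constant. For $\gamma_{bc}=0$, our protocols therefore exceed the optimum of [3,4] strictly, at every $d$ and in both directions.

**a) Resonance condition-** For $\Delta=\Delta_p=0$ and the exponential pulse, all amplitudes grow as $e^{\lambda t}$. The control before the final rotation is then constant in time:

$$|\Omega(z)|^2=(\lambda+\gamma_{bc})\Big[\gamma_{ba}\frac{1+h(z)}{1-h(z)}-\lambda\Big].\tag{17}$$

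For backward retrieval $(1+h)/(1-h)=1+d(1-z)$, so the control intensity falls linearly along the cell.

**b) Off-resonance condition-** Known detunings cost nothing, since Eq. (15) compensates them. Suppose instead that unknown constant detunings are present while Eq. (17) is used.

For the resonant solution, Eq. (2) gives $\|(P,S)\|\le e^{\lambda t}$ and $\|P\|\le\sqrt{\lambda/\gamma_{ba}}\,e^{\lambda t}$, with norms taken over $z$. By Duhamel's formula and contractivity, the written state changes by at most

$$\int_{-\infty}^0\big(|\Delta_p|\,\|(P,S)\|+|\Delta|\,\|P\|\big)dt\le\frac{|\Delta_p|}\lambda+\frac{|\Delta|}{\sqrt{\lambda\gamma_{ba}}}.\tag{18}$$

The same holds for $\tilde{\mathcal W}$, and storage adds only a global phase. Apart from the factor $e^{-\gamma_{bc}T_0}$, the modulus of the overlap with the intended output pulse changes by at most twice Eq. (18).

This tolerance does not involve $T_0$. The residual velocity and the $T_0$-dependent detuning limits in Eqs. (33,40) of [2] are absent from the exact solution (3). They arise from dropping $\partial_t$ beside $\gamma_{bc}+i\Delta_p$ in Eq. (18) of [2], although these terms cancel during storage.

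**Limit for many modes-** By Eq. (6), each slice stores only one component of the field. To turn this fact into a bound we need an auxiliary function. We build it by the half-range factorization method of transport theory [12].

Put $m=M/C=2M/d$. For $0<y<1$ define

$$D_y=1+m\,{\rm artanh}\,y+\frac{i\pi m}2,\qquad\xi(y)=\frac{\arg D_y}\pi\in\big(0,\tfrac12\big),\tag{19}$$

and for complex $\zeta$ define

$$D(\zeta)=1+\frac m2\ln\frac{\zeta+1}{\zeta-1},\qquad Q(\zeta)=\exp\int_0^1\frac{2y\,\xi(y)\,dy}{y^2-\zeta^2},\qquad H=QD.\tag{20}$$

At $\zeta=y\pm i0$ the phases of $Q$ and $D$ are $\pm\pi\xi$ and $\mp\pi\xi$. Thus $\ln H$ continues analytically across $(0,1)$. Its imaginary part is bounded, so the singularity at $\zeta=1$ is removable. Hence $H$ is analytic and nonzero in the right half-plane, and positive on the positive axis.

Near the origin $H=O(|\zeta|^{-2\xi(0)})$ with $2\xi(0)<1$, and at infinity $H=1+m/\zeta+O(\zeta^{-2})$. On the imaginary axis ${\rm Re}\,D=1$, so ${\rm Re}\,H(is)=Q(is)\equiv K(s)>1$. Poisson's formula and its limit $y\to\infty$ give

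$$x(y)\equiv yH(y)=\frac2\pi\int_0^\infty\frac{y^2K(s)}{y^2+s^2}ds,\qquad\frac2\pi\int_0^\infty(K-1)\,ds=m.\tag{21}$$

In particular, $x(y)$ increases from $0$ to $\infty$.

Next regard $1/Q=D/H$ and $Q=H/D$ as functions of $\zeta^2$. They are analytic off $[0,1]$, tend to $1$ at infinity, and have integrable endpoint singularities. Cauchy's formula gives

$$1-\frac1{K(s)}=m\int_0^1\frac{y^2}{y^2+s^2}\frac{dy}{x(y)},\tag{22a}$$
$$K(s)-1=m\int_0^1\frac{y\,\nu(y)}{y^2+s^2}dy,\qquad\nu(y)=\frac{H(y)}{|D_y|^2}.\tag{22b}$$

Substituting Eq. (22b) in Eq. (21) shows that $\int_0^1\nu\,dy=1$ and $H(y)=1+m\int_0^1\nu(y')\,dy'/(y+y')$. So $H$ decreases. Since $|D_y|$ increases, $\nu$ is a decreasing probability density. Chebyshev's integral inequality now gives

$$H(1)=1+\beta m,\qquad\ln2\le\beta\equiv\int_0^1\frac{\nu(y)}{1+y}dy\le1.\tag{23}$$

As $m\to0$ the density $\nu$ tends to $1$ pointwise, hence in $L^1$, and $\beta\to\ln2$.

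We need one more identity. Let $b=\frac2\pi\int_0^\infty\ln K\,ds=2\int_0^1\xi\,dy$. Differentiating Eq. (21) in $y$ and Eq. (22a) in $s$, and integrating by parts, we get

$$\int_0^1\frac{yx'(y)}{x(y)}dy=\frac2{\pi m}\int_0^\infty sK\,\frac d{ds}\Big(\frac1K\Big)ds=\frac bm.\tag{24}$$

This also makes $\beta$ explicit. Integration by parts gives $\ln H(1)=\int_0^1\ln H\,dy-1+b/m$, and Eq. (20) gives $\int_0^1\ln|Q|\,dy=2\int_0^1\xi\,{\rm artanh}\,y\,dy$. Therefore

$$\ln(1+\beta m)=\int_0^1\Big[\ln|D_y|+\frac2{\pi m}\,{\rm Re}D_y\,\arg D_y-1\Big]dy.\tag{25}$$

We now return to the memory. Send in orthonormal pulses $f_1,\dots,f_M$, and let $E_j(z)$ be the resulting fields. Define the finite-rank operators

$$\Gamma(z)=H(1)\sum_jE_jE_j^\dagger,\qquad Y=x^{-1}(\Gamma),$$

where $x^{-1}$ is the inverse function. Let $V$ be the increasing function with $V(0)=0$ and $V'(x(y))=y/x(y)$. At $z=0$ the operator $\Gamma$ has $M$ nonzero eigenvalues, all equal to $x(1)$. So ${\rm Tr}\,V(\Gamma(0))=Mb/m=Cb$ by Eq. (24). Since $\Gamma V'(\Gamma)=Y$, Eq. (6) gives

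$$-\partial_z{\rm Tr}\,V(\Gamma)=2C\,{\rm Re\,Tr}[(1-A)Y],\tag{26}$$

where we omit the subscript $z$. Put

$$Y_a=(Y^2-Yaa^\dagger Y)^{1/2},\qquad r(s)=\langle a,Y^2(Y^2+s^2)^{-1}a\rangle<1.\tag{27}$$

By Eq. (6), ${\rm Re\,Tr}(AY)\le{\rm Tr}(YA^\dagger AY)^{1/2}\le{\rm Tr}\,Y_a$. On the range of $Y$ we have $\det(Y_a^2+s^2)=[1-r(s)]\det(Y^2+s^2)$. Applying $\int_0^\infty\ln(1+y^2/s^2)ds=\pi y$ to each eigenvalue, we obtain

$$2\,{\rm Re\,Tr}[(1-A)Y]\ge2\,{\rm Tr}(Y-Y_a)=-\frac2\pi\int_0^\infty\ln[1-r(s)]\,ds.\tag{28}$$

The inequality $\ln X\le X-1$, at $X=K(1-r)$, reads

$$-\ln(1-r)\ge Kr-(K-1)+\ln K.$$

By Eq. (21), the right side of Eq. (28) is therefore at least $\langle a,\Gamma a\rangle-m+b$. Also $C\langle a,\Gamma a\rangle=H(1)\sum_j|\mathcal Wf_j(z)|^2$. Integrating Eq. (26) over the cell now gives

$$H(1)\sum_j\|\mathcal Wf_j\|^2\le C(m-b)+Cb=M.$$

Thus, for every protocol, every $d$ and every $M$,

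$$\boxed{\;\frac1M\sum_{j=1}^M\|\mathcal Wf_j\|^2\le\frac d{d+2\beta M}\le\frac d{d+2M\ln2}\;}\tag{29}$$

Suppose that an $M$-dimensional space is returned with efficiency at least $\eta$. Choose $f_j$ and $\tilde f_j^*(-t)$ to be the input and output singular vectors of the memory on that space. Eq. (7) gives $M\sqrt\eta\le e^{-\gamma_{bc}T_0}\sum_j\|\mathcal Wf_j\|\,\|\tilde{\mathcal W}\tilde f_j\|$. The Cauchy–Schwarz inequality and Eq. (29) then yield

$$\eta_M^{\rm f},\ \eta_M^{\rm b}\le\Big(\frac d{d+2\beta M}\Big)^2e^{-2\gamma_{bc}T_0}.\tag{30}$$

**Reaching the many-mode limit-** We first treat the medium alone, and then allow passive optics inside it.

**a) Bare medium-** Let $\gamma_{bc}=0$. Separate memories give a capacity linear in the total depth, as noted in [7], and we can realize them within one cell. Divide the cell into $M$ equal sections and the writing stage into $M$ time bins, with a common detuning $\Delta$. In bin $j$, apply the control (15) for depth $d/M$ to section $j$ only. Use the pulse $f\propto te^{\lambda t}$ with $\lambda\le\gamma_{ba}$, where $t$ is measured from the end of the bin. This pulse obeys Eq. (13) and needs no final rotation.

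The truncation error is small for long bins, uniformly in $\Delta$, because Eq. (14) does not contain $\Delta$. An idle section multiplies the spectrum by $\exp\{-\kappa/[M(\gamma_{ba}+i\Delta-i\omega)]\}$, which tends boundedly to $1$ as $\Delta\to\infty$. In that limit it transmits the pulse unchanged and, by Eq. (2), retains nothing.

The $M$ pulses are thus written into disjoint sections, each with efficiency $d/(d+2M)$. Eq. (7) gives

$$\Big(\frac d{d+2M}\Big)^2\le\eta_M^{\rm b}\le\Big(\frac d{d+2M\ln2}\Big)^2.\tag{31}$$

Using the profile (12b) in each section shows likewise that $\eta_M^{\rm f}$ is at least the value (11b) at depth $d/M$.

**b) Layers separated by passive optics-** Now allow arbitrary passive linear transformations of the temporal modes between layers, including routing some modes around a layer. Eq. (29) still holds. A contraction cannot increase ${\rm Tr}\,V(\Gamma)$, and a bypass merely replaces $(A,a)$ by $(A\oplus1,a\oplus0)$. We show that in this class Eq. (29) is exact as $M\to\infty$ at fixed $m$.

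Consider a resonant layer with $\Omega=0$, followed by a short $\pi$ pulse at $t=0$. Its operator (4) is

$$A_0e=e-2\gamma_{ba}\int_{-\infty}^te^{-\gamma_{ba}(t-t')}e(t')dt'.$$

In the Laguerre basis $l_k=\sqrt{2\gamma_{ba}}\,e^{\gamma_{ba}t}L_k(-2\gamma_{ba}t)$ we have $A_0l_0=0$ and $A_0l_k=l_{k-1}$. The stored component is $l_0$.

This layer can imitate any $M\times M$ matrix $A$ with spectrum in $[0,1]$ and $A^\dagger A=1-aa^\dagger$. The fixed subspace of $A$ is sent through the bypass. Its orthogonal complement is invariant, and $A^k\to0$ there. On that complement $Uv=\sum_k\langle a,A^kv\rangle l_k$ is an isometry, because the sum for $\|Uv\|^2$ telescopes. It satisfies $A_0U=UA$ and $\langle l_0,Uv\rangle=\langle a,v\rangle$. (This is the shift model of a contraction [13].) Placed between $U$ and $U^\dagger$, the layer acts on the $M$ mode amplitudes with the pair $(A,a)$.

Let successive thin layers cycle through $(\Sigma A\Sigma,\Sigma a)$ for all diagonal sign matrices $\Sigma$. As the thickness tends to zero, the off-diagonal terms average out. In terms of the depth $\ell=Cz$, mode $j$ then loses energy at the relative rate $2(1-A_{jj})$ and stores it at the relative rate $|a_j|^2$. The stored spin waves are orthogonal.

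It remains to choose $(A,a)$ at each depth. Fix $0<\epsilon<1$, an integer $p\ge2/\epsilon^2$, and $\mu=(1-\epsilon)m$. Let $y_j(\ell)$ equal $1$ until $\ell=(j-1)/\mu$, then fall at the rate $\mu/p$ to $\epsilon$, and stay there. Set $a_j^2=\mu/[p\,x(y_j)]$ while $y_j$ is falling, and $a_j=0$ otherwise. Use Eq. (27) with $Y={\rm diag}(y_j)$.

The falling $y_j$ are $1/p$ apart. On each interval $[y_j-1/p,y_j]$, the integrand of Eq. (22a) is at least $(1-1/(p\epsilon))^2\ge1-\epsilon$ times its value at $y_j$. Hence $r(s)\le1-1/K(s)$, and in particular $\|a\|\le1$.

Take $A=Y_aY^{-1}$. It obeys $A^\dagger A=1-aa^\dagger$ and is similar to a nonnegative matrix, so its spectrum lies in $[0,1]$. The formula $X^{1/2}=\frac2\pi\int_0^\infty X(X+s^2)^{-1}ds$, the rank-one resolvent identity and Eq. (21) give

$$2(1-A_{jj})=\frac2\pi\int_0^\infty\frac{2y_js^2a_j^2\,ds}{(y_j^2+s^2)^2[1-r(s)]}\le a_j^2x'(y_j)=-\partial_\ell\ln x(y_j).\tag{32}$$

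The energy left in mode $j$ is therefore at least $x(y_j)/H(1)$. Its stored fraction is at least

$$\int a_j^2\,\frac{x(y_j)}{H(1)}\,d\ell=\frac{1-\epsilon}{1+\beta m}.\tag{33}$$

The depth used is at most $(M+p)/[(1-\epsilon)m]$. Let $M\to\infty$ and then $\epsilon\to0$. The ratio of this depth to $M/m$ tends to $1$, and $\beta$ is continuous in $m$ by Eq. (25). So the first bound in Eq. (29) is asymptotically attained.

## IV. Numerical Values

The following numbers are evaluations of the formulas above. No simulation was performed.

**One mode-** The parameters of [2] are $g=10^6$ rad/s, $N=10^8$, $L=5$ mm, $\gamma_{ba}=10^8$ rad/s and $\gamma_{bc}=10^4$ rad/s. They give $d\approx16.7$ and $\vartheta\approx1.402$. Before spin decay, the limits are $0.797$ backward and $0.766$ forward. The two sides of Eq. (16) differ by two parts in $10^4$.

A pure-loss channel has positive quantum capacity only above efficiency $1/2$ [14]. Every protocol therefore needs $\gamma_{bc}T_0<\ln[\sqrt2\,d/(d+2)]$, which here means $T_0\lesssim23\ \mu$s.

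With $\lambda=5\times10^7\ {\rm s}^{-1}$, an uncorrected $\Delta_p=10^5$ rad/s changes the output overlap by at most $0.004$. Eq. (40a) of [2] would confine $\Delta_p$ below a few hundred rad/s.

**Many modes-** For $\gamma_{bc}=0$ and large $d$, Eq. (31) places the number of modes that can all be returned with 70% efficiency between $0.097d$ and $0.141d$. The lower value is about $2.4$ times the $d/25$ found in [7] for controlled broadening, although [7] requires only the mean efficiency to reach 70%.

## V. Conclusion

We have bounded the performance of a single-pass $\Lambda$ memory over all control fields and detunings. For one mode the limits (11) are exact when $\gamma_{bc}=0$, and exact up to $(1-\gamma_{bc}/\gamma_{ba})^2$ otherwise. They lie strictly above the uniform-control optimum. For many modes, Eq. (29) gives the trade-off between efficiency, mode number and optical depth, and it is asymptotically exact when ideal mode converters are allowed. For the bare medium with $M>1$ we have shown only that the coefficient lies between $\beta$ and $1$, and its exact value remains open.

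The model assumes motionless atoms, independent spontaneous emission, one transverse mode and no four-wave mixing. Cavities, repeated passes [15] and subradiant arrays [10] lie outside it.
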